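\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\vec n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\oS}{\overline S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strain Tensors, Matching Property and Thin Shells\\ on Defocusing Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We study the strain tensor equation on smooth surfaces with Lipschitz boundary, of any topology, whose Gauss curvature may change sign. One open condition on the asymptotic curves, called defocusing, replaces the sign conditions and special foliations of earlier work. It admits cusps of the Gauss map and closed asymptotic curves. Under this condition the equation is solvable up to finitely many compatibility conditions, and smooth infinitesimal isometries are dense in the $W^{2,2}$ ones. Apart from two borderline cases, the condition is also necessary for such solvability. On an open dense set of defocusing surfaces the matching property holds to every order, and the $\Gamma$-limit of thin shells at energy $h^\beta$ is the linear bending energy for every $\beta>2$. When the surface has a boundary and carries no self-stress, the matching is exact.
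\end{quote}

\section{Introduction and Main Results}

Let $M\subset\R^3$ be a connected $C^\infty$ surface with unit normal $\n$. We write $g$, $D$, $\Pi=\nabla\n$ and $\kappa$ for its metric, connection, second fundamental form and Gauss curvature. The middle surface of the shell is a connected open set $S\Subset M$ whose boundary is Lipschitz, possibly empty. We abbreviate $W^{r,2}$ to $H^r$. A displacement $y=W+w\n$, with $W$ tangent, has a prescribed symmetric tensor field $U$ as its linear strain when
\begin{equation}\label{strain}
\cL y:=\sym DW+w\Pi=U\quad\text{on }S.
\end{equation}
The solutions with $U=0$ are the infinitesimal isometries. Those in $H^2(S,\R^3)$ form a space $\V$.

Equation \eqref{strain} governs shells of thickness $h$ with elastic energy of order $h^\beta$, $2<\beta<4$. The $\Gamma$-liminf inequality is known for every $S$ \cite{LMP1,LMP2}. Recovery sequences come from the density of smooth fields in $\V$ and from matching these fields with isometries of higher order. The problem of treating general surfaces, in particular those of changing type, was raised in \cite{LMP2,LP}.

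The two properties have been proved, by methods fitted to each geometry, for elliptic discs \cite{LMP2}, developable surfaces \cite{HLP} and non-characteristic hyperbolic regions \cite{Yao}. Chen and Yao proved them for annuli on which $\kappa$ vanishes along one boundary curve \cite{CY1} or changes sign across one interior curve \cite{CY2}; see also \cite{CY3}. Their annuli are foliated by closed, nowhere asymptotic curves, and the parabolic curve is a leaf. This excludes closed asymptotic curves. It also excludes cusps of the Gauss map, which persist under perturbation of a surface \cite{BGM}.

We show that what matters is the dynamics of the asymptotic curves.

\medskip
{\bf The defocusing assumption}\quad For a symmetric tensor $A$ let $\cof A=(\tr A)g-A$. Set
\[
p(x,\xi)=\cof\Pi(\xi,\xi),\qquad \Sigma=\{(x,\xi)\in T^*M:\ \xi\ne0,\ p(x,\xi)=0\},
\]
and let $\cH$ be the Hamilton field of $p/|\xi|$. A \emph{ray} is an integral curve $(x(t),\xi(t))$ of $\cH$ in $\Sigma$. It is \emph{trapped} if $x(t)\in\oS$ for all $t\in\R$. We call $S$ \emph{defocusing} if
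\begin{equation}\label{def}
\inf_{t\in\R}|\xi(t)|=0\quad\text{along every trapped ray.}
\end{equation}

There are no rays where $\kappa>0$. Where $\kappa<0$, the curve $x(t)$ is asymptotic, and $1/|\xi(t)|$ is proportional to its infinitesimal distance from the neighboring curves of its family. At a point with $\kappa=0$ and $D\kappa\neq0$, differentiating $\kappa=\det\cof\Pi$ gives
\begin{equation}\label{parab}
\dot x=0,\qquad \dot\xi=-\frac{|\xi|}{\tr\Pi}\,D\kappa .
\end{equation}
There the ray is reflected into the other asymptotic family, unless $D\kappa$ is parallel to $\xi$. The exception occurs when the asymptotic direction is tangent to the parabolic curve, and we then call $x$ a \emph{cusp}. At a cusp the ray stays over $x$, and $\xi(t)=e^{ct}\xi(0)$ with $c\ne0$.

Thus \eqref{def} says that a reflected asymptotic curve which never leaves $\oS$ must repel its neighbors in one of the two time directions. It holds for the rays over a cusp, and for the rays along a closed asymptotic curve with hyperbolic return map.

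Let $\N=\N(S)$ be the space of \emph{self-stresses}. These are the symmetric tensor distributions $\sigma$ on $M$ with
\[
\supp\sigma\subset\oS,\qquad \dv\sigma=0,\qquad \ip\Pi\sigma=0 .
\]
Equivalently, they are the continuous functionals on smooth symmetric tensor fields over $\oS$ that annihilate $\cL y$ for all smooth $y$.

\begin{thm}\label{t1}
{\rm(i)} Let $S$ be defocusing. Then $\N$ is a finite-dimensional subspace of $H^{-2}$. Let $r\ge2$ be an integer and $U\in H^r(S)$. Equation \eqref{strain} has a solution with $W\in H^r$, $w\in H^{r-1}$ if and only if $U$ annihilates $\N$, and then it has one with
\begin{equation}\label{est}
\|W\|_{H^r(S)}+\|w\|_{H^{r-1}(S)}\le C\|U\|_{H^r(S)} .
\end{equation}
If $U\in C^\infty(\oS)$ annihilates $\N$, there is a solution in $C^\infty(\oS,\R^3)$.

{\rm(ii)} Suppose instead that some injective ray has $x(t)\in S$ for all $t\in\R$ and $\inf_t|\xi(t)|>0$. Then, for every integer $r\geq2$, the $U\in H^r(S)$ that admit a solution with $W\in H^r$, $w\in H^{r-1}$ form a subspace of infinite codimension.
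\end{thm}

So \eqref{def} is necessary for solvability in these spaces, except possibly for rays that are periodic (or constant) and rays that touch $\partial S$.

\begin{thm}\label{t2}
If $S$ is defocusing, then $\V\cap C^\infty(\oS,\R^3)$ is dense in $\V$ for the $H^2$ norm.
\end{thm}

Give the embeddings $u:\oS\to\R^3$ the $C^\infty$ topology, and let $\Phi(u)=\nabla^Tu\,\nabla u$ be the induced metric. We call $S$ \emph{regular} if it is defocusing and $\dim\N(u(S))=\dim\N(S)$ for all $u$ near $\id$.

\begin{thm}\label{t3}
{\rm(i)} The embeddings $u$ for which $u(S)$ is defocusing form an open set. Those for which $u(S)$ is regular form an open dense subset of it. A defocusing surface with $\N=0$ is regular.

{\rm(ii)} Let $S$ be regular and $y\in\V\cap C^\infty(\oS,\R^3)$. There are $z_2,z_3,\ldots\in C^\infty(\oS,\R^3)$ such that, for every $m$,
\[
\Phi(\id+\e y+\e^2z_2+\dots+\e^mz_m)=g+O(\e^{m+1})\quad\text{in }C^\infty(\oS).
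\]

{\rm(iii)} Let $S$ be defocusing, with $\N=0$ and $\partial S\ne\emptyset$, and let $r\ge9$ be an integer. For every $y\in\V\cap C^\infty(\oS,\R^3)$ there is a family $z_\e$, bounded in $H^{r-1}(S,\R^3)$, such that $\id+\e y+\e^2z_\e$ is an exact isometry for small $\e$. Moreover, every metric close to $g$ in $H^r(S)$ is induced by an embedding close to $\id$ in $H^{r-1}(S,\R^3)$.
\end{thm}

Some assumption beyond \eqref{def} is to be expected in (ii). A narrow band around the top circle of a torus is defocusing, and such troughs are classical examples of second-order rigidity \cite{Sab}.

We turn to thin shells. Let $S_h=\{x+t\n(x):x\in S,\ |t|<h/2\}$ and
\[
E_h(u)=\frac1h\int_{S_h}\mathcal W(\nabla u).
\]
The density $\mathcal W$ is frame indifferent, vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $\mathcal W\ge c\dist^2(\cdot,SO(3))$ with $c>0$. Let $\mathcal Q_3(F)=D^2\mathcal W(\mathrm{Id})(F,F)$, and let $\mathcal Q_2(x,B)$ be the minimum of $\mathcal Q_3$ over the matrices with tangential part $B$. The linear bending energy is
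\[
I(y)=\frac1{24}\int_S\mathcal Q_2\big(x,\ip{D^2y}{\n}\big)\,dg,\qquad y\in\V .
\]
Fix $\beta>2$. For $u_h\in H^1(S_h,\R^3)$, write $u_h\rightsquigarrow y$ if the maps $(x,t)\mapsto u_h(x+ht\n)$ converge to $x$ in $H^1(S\times(-\frac12,\frac12))$ and
\[
h^{1-\beta/2}\Big(\int_{-1/2}^{1/2}u_h(x+ht\n)\,dt-x\Big)\to y\quad\text{in }H^1(S).
\]

\begin{thm}\label{t4}
Let $S$ be regular and $\beta>2$. Then $h^{-\beta}E_h$ $\Gamma$-converges to $I$ in the following sense.

{\rm(i)} If $E_h(u_h)\le Ch^\beta$, then, up to rigid motions and a subsequence, $u_h\rightsquigarrow y$ for some $y\in\V$, and $\liminf h^{-\beta}E_h(u_h)\ge I(y)$.

{\rm(ii)} For every $y\in\V$ there are $u_h\rightsquigarrow y$ with $h^{-\beta}E_h(u_h)\to I(y)$.
\end{thm}

Part (i) holds for every $S$ and is due to Lewicka, Mora and Pakzad \cite[Theorem 2.1]{LMP1}, \cite[Theorem 1.3]{LMP2}. We prove (ii). In the following cases no genericity is needed.

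\begin{thm}\label{t5}
In each of these cases $S$ is defocusing and $\N=0$.
\begin{itemize}
\item[\rm(a)] Near $\oS$ there are smooth functions $\psi$ and $k>0$, and a constant $c$, with $p(x,D\psi)\neq0$ and $\kappa=(\psi-c)k$. This includes the smooth annuli of \cite{CY1,CY2}, every $S$ with $\partial S\neq\emptyset$ and $\kappa>0$ on $\oS$, and every simply connected $S$ with $\kappa<0$ on $\oS$.
\item[\rm(b)] $M$ is real analytic, $\partial S\ne\emptyset$, $(\kappa,D\kappa)\neq0$ on $\oS$, and all trapped rays lie over a finite set of cusps.
\item[\rm(c)] $S$ lies in a sufficiently small neighborhood of a point where $(\kappa,D\kappa)\ne0$.
\end{itemize}
\end{thm}

A generic surface has $(\kappa,D\kappa)\ne0$ everywhere \cite{BGM}. By (c), all the conclusions above hold near each of its points, cusps included.

We work with $C^\infty$ surfaces, whereas the papers cited above allow finite smoothness. Developable surfaces are not defocusing, and we do not determine the $\Gamma$-limit when \eqref{def} fails.

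Section 2 adapts the semiglobal solvability theory of Duistermaat and H\"ormander \cite{DH} and the low-regularity radial estimates of Melrose \cite{Mel}. Colin de Verdi\`ere \cite{CdV} used escape functions for such estimates on surfaces with Morse--Smale flows. Our hypothesis and its use are closer to Ma\~n\'e's quasi-Anosov condition \cite{Man}, and need no description of the trapped set. Theorem \ref{t3}(ii) is an analogue of the Asimow--Roth theorem on frameworks \cite{AR}. For Theorem \ref{t3}(iii) we use paraproducts in place of a Nash--Moser scheme, following \cite{Hor90,AS}.

\section{A priori estimates along the rays}

We regard a neighborhood of $\oS$ as an open subset of a closed surface $\widehat M$, to which $g$ and $\Pi$ are extended smoothly. The norm of $H^t(\widehat M)$ is $\|\cdot\|_t$, and $\Lambda=(1-\Delta)^{1/2}$. We write $\Psi^k$ for the pseudodifferential operators of order $k$, and use their calculus and the sharp G\aa rding inequality \cite[\S18.1]{Hor}. The flow $\varphi_t$ of $\cH$ on $T^*\widehat M\setminus0$ is complete and commutes with positive dilations. For $\rho=(x,\xi)$ we put $|\rho|=|\xi|$.

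The Ricci identity and the Codazzi equation give
\begin{equation}\label{ids}
\dv\cof D^2\phi=-\kappa D\phi,\qquad\quad \dv\cof\Pi=0\ \text{ near }\oS,
\end{equation}
where $\kappa$ is the curvature of $g$. The operator $P\phi=-\dv(\cof\Pi\,D\phi)$ is symmetric, has principal symbol $p$, and equals $-\ip\Pi{\cof D^2\phi}$ near $\oS$.

The aim of this section is the following estimate.

\begin{thm}\label{t21}
Let $S$ be defocusing and $r>3/2$. Let $\sigma$ be a symmetric tensor distribution supported in $\oS$, with $\dv\sigma\in H^{-r}$ and $\ip\Pi\sigma\in H^{1-r}$. Then $\sigma\in H^{-r}$ and
\begin{equation}\label{main}
\|\sigma\|_{-r}\le C\big(\|\dv\sigma\|_{-r}+\|\ip\Pi\sigma\|_{1-r}+\|\sigma\|_{-r-1/2}\big).
\end{equation}
One constant $C$ serves for all embeddings in a $C^\infty$ neighborhood of $\id$.
\end{thm}

The proof comes at the end of the section. Condition \eqref{def} makes sense for any compact set $K$ in place of $\oS$.

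\begin{lem}\label{l21}
$K$ is defocusing if and only if there is an integer $n_0$ such that each $\rho\in\Sigma$ over $K$ has one of these properties:
\begin{itemize}
\item[\rm(a)] $\varphi_t\rho$ is not over $K$ for some $|t|\le n_0$;
\item[\rm(b)] $|\varphi_j\rho|<|\rho|/2$ for some integer $|j|\le n_0$.
\end{itemize}
The condition persists when $K$ is replaced by a small compact neighborhood and $(g,\Pi)$ by a $C^2$-close pair.
\end{lem}

\begin{proof}
The function $\log|\xi|$ has bounded derivative along the flow. Hence, if $K$ is defocusing, each $\rho$ satisfies (a) or (b) with some $n_0$ depending on $\rho$. Both properties are invariant under dilation and open in $\rho$. They also survive the stated changes of $K$ and $(g,\Pi)$. Compactness of the set of unit covectors in $\Sigma$ over $K$ gives a common $n_0$, and gives the last assertion. Conversely, iterating (b) along a trapped ray yields $\inf|\xi(t)|=0$.
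\end{proof}

For $s<1/2$ and $0\le\delta\le1$, let $\omega_\delta=|\xi|^s(1+\delta|\xi|)^{-1}$. Let $\cH_p$ be the Hamilton field of $p$.

\begin{lem}\label{l22}
Let $S$ be defocusing and $s<1/2$. There are real symbols $a_\delta$, a function $\chi\in C^\infty(\widehat M)$ vanishing near $\oS$, and a constant $C_1$ such that, for $|\xi|\ge1$ and uniformly in $\delta$,
\begin{gather}
|\partial_x^\alpha\partial_\xi^{\alpha'} a_\delta|\le C_{\alpha\alpha'}|\xi|^{-1-|\alpha'|}\omega_\delta^2,\label{symb}\\
\cH_pa_\delta+C_1\big(p^2|\xi|^{-4}+\chi^2\big)\omega_\delta^2\ge\tfrac12\omega_\delta^2.\label{escape}
\end{gather}
\end{lem}

\begin{proof}
Put $G=\omega_\delta^2/|\xi|$. Since $2s-1<0$, we can fix an integer $k$ such that $\theta=2^{k(2s-1)}$ satisfies $(2kn_0+1)\theta\le1/4$. For every $\delta$,
\begin{equation}\label{mono}
|\rho'|\le2^{-k}|\rho|\quad\Longrightarrow\quad G(\rho)\le\theta\,G(\rho').
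\end{equation}

Let $\Sigma_0$ be the part of $\Sigma$ over $\oS$. Apply Lemma \ref{l21} $k$ times. For each $\rho\in\Sigma_0$, either the ray through $\rho$ leaves $\oS$, or $|\varphi_j\rho|<2^{-k}|\rho|$ for an integer $|j|\le kn_0$. By compactness there are finitely many smooth $\psi_i\ge0$, homogeneous of degree zero, with $\sum\psi_i\le1$ everywhere and $\sum\psi_i=1$ near $\Sigma_0$, and times $t_i$, such that each $i$ is of one of two kinds:
\begin{itemize}
\item $\varphi_{t_i}(\supp\psi_i)$ lies over the complement of $\oS$;
\item $t_i$ is an integer, $|t_i|\le kn_0$, and $|\varphi_{t_i}\rho|<2^{-k}|\rho|$ on $\supp\psi_i$.
\end{itemize}
Define
\[
a_\delta=\sum_i\int_0^{t_i}(\psi_iG)\circ\varphi_{-t}\,dt .
\]
Then \eqref{symb} holds, because the flow is homogeneous and the times are bounded. Moreover,
\[
\cH a_\delta=\sum_i\psi_iG-\sum_i(\psi_iG)\circ\varphi_{-t_i}.
\]
In the last sum, the terms of the first kind vanish near $\Sigma_0$. By \eqref{mono} and $\sum\psi_i\le1$, the terms of the second kind with a given value of $t_i$ add up to at most $\theta G$. There are at most $2kn_0+1$ such values. Hence $\cH a_\delta\ge\frac34G$ on a conic neighborhood of $\Sigma_0$ that does not depend on $\delta$.

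By \eqref{symb}, $\cH_pa_\delta=|\xi|\,\cH a_\delta+O(|p||\xi|^{-2}\omega_\delta^2)$. So there are a neighborhood $O$ of $\oS$ and $\eta>0$ such that $\cH_pa_\delta\ge\frac12\omega_\delta^2$ when $x\in O$ and $|p|<\eta|\xi|^2$. Take $\chi=1$ outside $O$. Since $|\cH_pa_\delta|\le C\omega_\delta^2$ everywhere, \eqref{escape} holds for large $C_1$.
\end{proof}

\begin{pro}\label{p21}
Let $S$, $s$ and $\chi$ be as in Lemma \ref{l22}. If $\phi\in H^{s-1/2}$, $P\phi\in H^{s-1}$ and $\chi\phi\in H^s$, then $\phi\in H^s$ and
\begin{equation}\label{scalar}
\|\phi\|_s\le C\big(\|P\phi\|_{s-1}+\|\chi\phi\|_s+\|\phi\|_{s-1/2}\big).
\end{equation}
\end{pro}

\begin{proof}
Cut off $a_\delta$ and $\omega_\delta$ near $\xi=0$, and let $A_\delta$ and $\Omega_\delta$ be symmetric quantizations of them. The operators
\[
i[P,A_\delta]+C_1(\Omega_\delta\Lambda^{-2}P)^*(\Omega_\delta\Lambda^{-2}P)+C_1(\Omega_\delta\chi)^*(\Omega_\delta\chi)-\tfrac12\Omega_\delta^*\Omega_\delta
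\]
are bounded in $\Psi^{2s}$. By \eqref{escape}, their symbols are nonnegative modulo a bounded family of order $2s-1$. The sharp G\aa rding inequality gives, uniformly in $\delta$,
\begin{equation}\label{gard}
\tfrac12\|\Omega_\delta\phi\|_0^2\le|([P,A_\delta]\phi,\phi)|+C\big(\|P\phi\|_{s-2}^2+\|\chi\phi\|_s^2+\|\phi\|_{s-1/2}^2\big).
\end{equation}
For $\delta>0$ we have $A_\delta\in\Psi^{2s-3}$ and $\Omega_\delta\in\Psi^{s-1}$. This justifies both \eqref{gard} and the following integration by parts when $\phi\in H^{s-1/2}$:
\[
|([P,A_\delta]\phi,\phi)|\le2|(P\phi,A_\delta\phi)|\le C\|P\phi\|_{s-1}\|A_\delta\phi\|_{1-s}.
\]
By \eqref{symb}, the symbols $|\xi|^{1-s}a_\delta/\omega_\delta$ form a bounded family of order zero. Therefore $\|A_\delta\phi\|_{1-s}\le C(\|\Omega_\delta\phi\|_0+\|\phi\|_{s-1})$. It follows that $\|\Omega_\delta\phi\|_0$ is bounded by the right side of \eqref{scalar}. Let $\delta\to0$ and use the ellipticity of $\Omega_0$.
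\end{proof}

{\bf Proof of Theorem \ref{t21}}\quad
Assume first that $\sigma\in H^{-r-1/2}$, and let $s=2-r<1/2$. We introduce an approximate Airy function $\phi$ and a remainder $\tau$ by
\[
\phi=(\Delta-1)^{-1}\tr\sigma,\qquad \tau=\sigma-\cof D^2\phi .
\]
Then $\|\phi\|_{s-1/2}\le C\|\sigma\|_{-r-1/2}$. Since $\sigma$ is supported in $\oS$, pseudolocality bounds every Sobolev norm of $\phi$ away from $\oS$ by $C\|\sigma\|_{-r-1/2}$. By \eqref{ids},
\[
\tr\tau=-\phi,\qquad \dv\tau=\dv\sigma+\kappa D\phi .
\]
The divergence is elliptic on traceless symmetric tensors. Applying this to $\tau+\frac12\phi g$, we obtain
\[
\|\tau\|_{1-r}\le C\big(\|\dv\sigma\|_{-r}+\|\sigma\|_{-r-1/2}\big).
\]
Next,
\begin{equation}\label{Pphi}
P\phi=-\ip\Pi\sigma+\ip\Pi\tau-\ip{\dv\cof\Pi}{D\phi},
\end{equation}
and the last term is supported away from $\oS$. As $s-1=1-r$, the right side of \eqref{main} bounds $\|P\phi\|_{s-1}$. By Proposition \ref{p21} it also bounds $\|\phi\|_s$. Since $\sigma=\cof D^2\phi+\tau$, we get \eqref{main}.

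A general $\sigma$ lies in $H^{-r-j/2}$ for some $j$, and we apply the case just proved $j$ times.

Finally, embeddings near $\id$ give, by an extension operator, pairs $(g,\Pi)$ on $\widehat M$ near the given one. The same $\psi_i$, $t_i$ and $\chi$ work for them in Lemma \ref{l22}. All the other constants depend on finitely many derivatives of $(g,\Pi)$.\hfill$\Box$

\section{The defocusing regions}

Throughout this section $r\ge2$ is an integer and $s=2-r$. Let $X^r$ be the space of $y=W+w\n$ with $W\in H^r(S)$ and $w\in H^{r-1}(S)$. Since $S$ is Lipschitz, the dual of $H^r(S)$ consists of the elements of $H^{-r}(\widehat M)$ supported in $\oS$. We write
\[
\cL^*\sigma=(-\dv\sigma,\ip\Pi\sigma),\qquad \|\cL^*\sigma\|=\|\dv\sigma\|_{-r}+\|\ip\Pi\sigma\|_{1-r}.
\]

The first lemma is Friedrichs' mollifier argument. It needs no relation between $\partial S$ and the asymptotic directions.

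\begin{lem}\label{l31}
If $y\in X^r$ and $\cL y\in H^r(S)$, there are $y_j\in C^\infty(\oS,\R^3)$ with $y_j\to y$ in $X^r$ and $\cL y_j\to\cL y$ in $H^r(S)$.
\end{lem}

\begin{proof}
For smooth $\zeta$ we have $\cL(\zeta y)=\zeta\cL y+\sym(D\zeta\otimes W)\in H^r$. So we may work in one chart, in which $S$ is the whole plane or the region above a Lipschitz graph. Choose mollifiers $J_\delta$ with kernels supported in a cone, so that $(J_\delta f)|_S$ depends only on $f|_S$. Extend the components of $W$ and $w$ to the plane with the same regularity, and mollify them.

Then $J_\delta y\to y$ in $X^r$, and $J_\delta\cL y\to\cL y$ in $H^r(S)$. In coordinates $\cL y=\partial_{(i}W_{j)}-\Gamma_{ij}^kW_k+\Pi_{ij}w$. For a smooth coefficient $b$, the commutators $[b,J_\delta]:H^{r-1}\to H^r$ are uniformly bounded and tend strongly to zero. Hence $[\cL,J_\delta]y\to0$ in $H^r$.
\end{proof}

\begin{pro}\label{p31}
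Let $S$ be defocusing. Then $\N$ is a finite-dimensional subspace of $H^{-2}$. A field $U\in H^r(S)$ equals $\cL y$ for some $y\in X^r$ if and only if it annihilates $\N$, and $y$ can then be chosen to satisfy \eqref{est}.
\end{pro}

\begin{proof}
By Theorem \ref{t21}, $\N\subset H^{-2}$ and $\|\sigma\|_{-2}\le C\|\sigma\|_{-5/2}$ on $\N$. By Rellich's theorem, $\dim\N<\infty$. The same compactness, applied to a normalized sequence orthogonal to $\N$ in $H^{-r}$, turns \eqref{main} into
\[
\dist_{H^{-r}}(\sigma,\N)\le C\|\cL^*\sigma\|,\qquad\sigma\in C_c^\infty(S).
\]
If $U$ annihilates $\N$, then $|(\sigma,U)|\le C\|U\|_{H^r(S)}\|\cL^*\sigma\|$ for these $\sigma$. The Hahn--Banach theorem gives $y\in X^r$ satisfying \eqref{strain} and \eqref{est}. Conversely, $\cL y$ annihilates $\N$ for smooth $y$. By Lemma \ref{l31}, it does so whenever $y\in X^r$ and $\cL y\in H^r(S)$.
\end{proof}

\begin{pro}\label{p32}
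Let $S$ be defocusing, and let $U\in C^\infty(\oS)$ annihilate $\N$. Then the smooth solutions of \eqref{strain} are dense in the solutions belonging to $X^r$.
\end{pro}

\begin{proof}
Let $Z^r$ be the kernel of $\cL$ in $X^r$. We first show that $Z^{r+1}$ is dense in $Z^r$. Let $\ell\in(X^r)^*$ vanish on $Z^{r+1}$. For smooth $y$, Proposition \ref{p31} gives $y'\in y+Z^{r+1}$ with $\|y'\|_{X^{r+1}}\le C\|\cL y\|_{H^{r+1}(S)}$. Thus $|\ell(y)|\le C\|\cL y\|_{H^{r+1}(S)}$. So there is $\sigma\in H^{-r-1}$, supported in $\oS$, such that
\begin{equation}\label{ell}
\ell(y)=(\sigma,\cL y)\quad\text{for all smooth }y.
\end{equation}
This says that $\cL^*\sigma=\ell\in H^{-r}\times H^{1-r}$. Theorem \ref{t21} gives $\sigma\in H^{-r}$. By Lemma \ref{l31}, \eqref{ell} then extends to $y\in Z^r$. Hence $\ell$ vanishes on $Z^r$, as required.

The sets $Y^j=\{y\in X^j:\cL y=U\}$ are nonempty by Proposition \ref{p31}, and $Y^{j+1}$ is dense in $Y^j$. Given $y_r\in Y^r$ and $\eta>0$, choose successively $y_{j+1}\in Y^{j+1}$ with $\|y_{j+1}-y_j\|_{X^j}\le2^{-j}\eta$. The sequence converges in every $X^j$. Its limit is a smooth solution within $\eta$ of $y_r$.
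\end{proof}

For an embedding $u$ of $\oS$, we identify $\N(u(S))$ with the space $\N_u$ of continuous functionals on smooth symmetric tensor fields over $\oS$ that annihilate
\[
\Phi'(u)z=2\sym(\nabla^Tu\,\nabla z)\quad\text{for all smooth }z.
\]
Note that $\Phi'(\id)=2\cL$.

\begin{pro}\label{p33}
Let $S$ be defocusing and $u_j\to\id$ in $C^\infty(\oS,\R^3)$. Then $\limsup\dim\N_{u_j}\le\dim\N$. If $\dim\N_{u_j}=\dim\N$ for all $j$, then, along a subsequence, each $\sigma\in\N$ is the limit in $H^{-5/2}$ of elements $\sigma_j\in\N_{u_j}$.
\end{pro}

\begin{proof}
Take bases of $\N_{u_j}$ that are orthonormal in $H^{-5/2}$. By the uniform estimate \eqref{main} with $r=2$, they are bounded in $H^{-2}$. Along a subsequence they converge in $H^{-5/2}$ to an orthonormal family in $\N$. Both claims follow.
\end{proof}

We now solve the nonlinear equation.

\begin{pro}\label{p34}
Let $S$ be defocusing, with $\N=0$ and $\partial S\neq\emptyset$. Fix $r\ge9$ and $y\in C^\infty(\oS,\R^3)$. If $|\e|+\|U\|_{H^r(S)}$ is small, there is $z$ with
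\begin{equation}\label{nonlin}
\Phi(\id+\e y+z)=\Phi(\id+\e y)+U\ \text{ on }S,\qquad \|z\|_{H^{r-1}(S)}\le C\|U\|_{H^r(S)} .
\end{equation}
\end{pro}

\begin{proof}
Let $T_a$ be Bony's paraproduct on $\widehat M$, defined through a finite atlas. We use the following standard facts \cite{Bony,Met}, where the order of an operator refers to its action on the scale $H^t$.
\begin{itemize}
\item $T_a$ has order $0$, $T_a^*-T_a$ has order $-1$, and $[T_a,B]$ has order $k-1$ for $B\in\Psi^k$. Their norms are $O(\|a\|_{C^4})$.
\item $T_aT_b-T_{ab}$ has order $-2$, with norm $O(\|a\|_{C^4}\|b\|_{C^4})$. For a smooth vector field $e$, the operator $eT_a-T_ae-T_{ea}$ has order $-2$, with norm $O(\|a\|_{C^4})$. For smooth $b$, the operator $T_b-b$ is smoothing.
\item $\|ab-T_ab-T_ba\|_{t+2}\le C\|a\|_t\|b\|_t$ for $t\ge7$.
\end{itemize}
Since $\partial S\ne\emptyset$, there is an orthonormal frame $e_1,e_2$ near $\oS$. All coefficients below are cut off outside a neighborhood of $\oS$. By the second fact, if $a=0$ near $\oS$, then $T_a$ followed by restriction to $S$ has order $-2$. So the cutoffs affect only the remainders.

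{\bf Step 1.}\quad For a symmetric tensor $\Theta$, let $T_\Theta w$ be the tensor with components $T_{\Theta(e_i,e_k)}w$. We claim that, if $\nu=\|\Theta\|_{C^4}$ is small, then
\begin{equation}\label{para}
\|\sigma\|_{-r}\le C\big(\|\dv\sigma\|_{-r}+\|\ip\Pi\sigma+T_\Theta^*\sigma\|_{1-r}\big),\qquad\sigma\in C_c^\infty(S).
\end{equation}
Put $P'=-T_\Theta^*\cof D^2$. The operators $P'$, $P'^*-P'$ and $[P',A_0]$ have orders $2$, $1$ and $2s$, with norms $O(\nu)$. For smooth $\phi$ this gives
\[
|([P,A_0]\phi,\phi)|+\|P\phi\|_{s-2}^2\le C\big(\|(P+P')\phi\|_{s-1}\|\phi\|_s+\|(P+P')\phi\|_{s-1}^2+\nu\|\phi\|_s^2\big).
\]
Insert this in \eqref{gard} with $\delta=0$. For small $\nu$ we obtain \eqref{scalar} with $P+P'$ in place of $P$. Now repeat the proof of Theorem \ref{t21}, adding $P'\phi=-T_\Theta^*\sigma+T_\Theta^*\tau$ to \eqref{Pphi}. This gives \eqref{para} with the extra term $C\|\sigma\|_{-r-1/2}$.

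If \eqref{para} failed for arbitrarily small $\nu$, there would be $\Theta_j\to0$ and $\sigma_j$ with $\|\sigma_j\|_{-r}=1$ for which its right side tends to zero. A subsequence would converge in $H^{-r-1/2}$ to a nonzero element of $\N$. This proves the claim. By the Hahn--Banach theorem, the equation
\begin{equation}\label{parasolve}
\cL(W+w\n)+T_\Theta w=U\quad\text{on }S
\end{equation}
has a solution $(W,w)$ on $\widehat M$ with $\|W\|_r+\|w\|_{r-1}\le C\|U\|_{H^r(S)}$.

{\bf Step 2.}\quad Extend $y$ smoothly to $\widehat M$. Let $u=\id+\e y+z$, where $\nu=|\e|+\|z\|_{r-1}$ is small. Then $\|u-\id\|_{C^6}\le C\nu$. For a coefficient $a=a(u)$ depending smoothly on the first two derivatives of $u$, set
\[
\widetilde T_a=a(\id)+T_{a(u)-a(\id)}.
\]
Modulo operators of order $-2$ and norm $O(\nu)$,
\begin{equation}\label{rules}
\widetilde T_a\widetilde T_b\equiv\widetilde T_{ab},\qquad e_k\widetilde T_a\equiv\widetilde T_ae_k+\widetilde T_{e_ka},
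\end{equation}
where the second rule is used for coefficients involving only first derivatives of $u$. Define
\[
2(\mathcal M_uz')(e_i,e_k)=\widetilde T_{e_iu}\cdot e_kz'+\widetilde T_{e_ku}\cdot e_iz' .
\]
Since $\Phi$ is quadratic, we have on $S$
\begin{equation}\label{rem}
\Phi(u)-\Phi(\id+\e y)=2\mathcal M_uz+\mathcal R(z),\qquad\|\mathcal R(z)\|_r\le C\nu\|z\|_{r-1}.
\end{equation}
Indeed, $\mathcal R(z)$ consists of the terms $\e(e_iy-T_{e_iy})\cdot e_kz$ and the Bony remainders of $e_iz\cdot e_kz$.

Let $N$ be the unit normal of $u$, and let $f^1,f^2$ be the tangent basis dual to $e_1u,e_2u$. Given $W=\sum W_je_j$ and $w$, put
\[
z'=\sum_j\widetilde T_{f^j}W_j+\widetilde T_Nw .
\]
Since $e_iu\cdot f^j=\delta_{ij}$ and $e_iu\cdot N=0$, \eqref{rules} gives, on $S$,
\[
\widetilde T_{e_iu}\cdot e_kz'=e_kW_i+\sum_j\widetilde T_{e_iu\cdot e_kf^j}W_j+\widetilde T_{e_iu\cdot e_kN}w,
\]
up to an error of $H^r$ norm at most $C\nu(\|W\|_r+\|w\|_{r-1})$. Let $\Theta$ be the difference of the second fundamental forms of $u$ and $\id$. Up to an error of the same size, $\mathcal M_uz'$ is then the left side of \eqref{parasolve}. We remove the error by a Neumann series. Thus, for small $\nu$ and any $U'\in H^r(S)$, the equation $2\mathcal M_uz'=U'$ on $S$ has a solution with $\|z'\|_{r-1}\le C_0\|U'\|_{H^r(S)}$, where $C_0$ does not depend on $u$.

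{\bf Step 3.}\quad The ball $\mathcal B=\{z:\|z\|_{r-1}\le2C_0\|U\|_{H^r(S)}\}$ is convex and compact in $H^{r-3/2}(\widehat M)\subset C^6$. To $z\in\mathcal B$ assign the set of $z'\in\mathcal B$ with $2\mathcal M_uz'=U-\mathcal R(z)$ on $S$. This set is convex. By Step 2 and \eqref{rem}, it is nonempty when $|\e|+\|U\|_{H^r(S)}$ is small. The assignment has closed graph, since both sides of the equation are continuous from $H^{r-3/2}$ to distributions. The Kakutani--Fan--Glicksberg theorem gives a fixed point, which solves \eqref{nonlin} by \eqref{rem}.
\end{proof}

\section{Proofs of Theorems 1.1--1.5}

{\bf Proof of Theorem \ref{t1}}\quad
Part (i) is contained in Propositions \ref{p31} and \ref{p32}. We prove (ii) by contradiction, with $s=2-r$.

{\bf Step 1.}\quad Suppose that the admissible $U$ have a finite-dimensional complement, spanned by $U_1,\dots,U_d$. Apply the open mapping theorem on the Banach space $\{y\in X^r:\cL y\in H^r(S)\}\times\R^d$. Each $U$ can be written as $\cL y+\sum c_iU_i$ with $\|y\|_{X^r}+\sum|c_i|\le C\|U\|_{H^r(S)}$. By duality,
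\[
\|\sigma\|_{-r}\le C\|\cL^*\sigma\|+C\sum_i|(\sigma,U_i)|,\qquad\sigma\in C_c^\infty(S).
\]
For $\sigma=\cof D^2\phi$ with $\phi\in C_c^\infty(S)$, \eqref{ids} gives $\cL^*\sigma=(\kappa D\phi,-P\phi)$, and $\tr\sigma=\Delta\phi$. So there is $C_2$ such that
\begin{equation}\label{nec}
\limsup\|\phi_j\|_s\le C_2\limsup\|P\phi_j\|_{s-1}
\end{equation}
whenever $\phi_j\in C_c^\infty(S)$ tends weakly to zero in $H^s$.

{\bf Step 2.}\quad Let $\gamma(t)=(x(t),\xi(t))$ be the given ray. Its projection to the cosphere bundle is injective. Otherwise $\gamma(t+t_0)=\lambda\gamma(t)$ for all $t$, with $t_0\neq0$ and $\lambda\ne1$, which would force $\inf|\xi|=0$.

Fix a real $\chi_0\in C_c^\infty(\R)$, and bounded open intervals with $\supp\chi_0\subset J\Subset J'$. The operator $P_1=\Lambda^{-1/2}P\Lambda^{-1/2}$ is symmetric, with principal symbol $p/|\xi|$. We use the normal form along an injective bicharacteristic arc \cite[Proposition 26.1.6 and proof of Theorem 26.1.5]{Hor}. It gives a Fourier integral operator $F$ of order zero, elliptic along the arc, which microlocally conjugates $P_1$ near $\gamma(\overline{J'})$ to $-i\partial_{x_1}$ near $\{(t,0;0,1):t\in\overline{J'}\}$. Take $\zeta\in C_c^\infty(J')$ equal to $1$ on $J$, and set
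\[
v_j=F\big[\zeta(x_1)\,j^{1/4}e^{-jx_2^2+ijx_2}\big].
\]
Then $v_j\to0$ weakly in $L^2$. Its microlocal defect measure $\mu$ \cite{Ger} is carried by the arc and is nonzero on $\gamma(J)$. Also $BP_1v_j\to0$ in $L^2$ for every $B\in\Psi^0$ microsupported sufficiently near a compact part of $\gamma(J)$. For such $B$, with principal symbol $b$, the symmetry of $P_1$ gives
\[
\int\cH b\,d\mu=\lim(i[P_1,B]v_j,v_j)=0 .
\]
Hence $\mu=c\,dt$ on $\gamma(J)$, with $c>0$.

Now take $B\in\Psi^{1/2-s}$, microsupported in the same way, with a real homogeneous principal symbol $b$ such that $b(\gamma(t))=\chi_0(t)$. Let $\phi_j$ be $\Lambda^{-1/2}Bv_j$ multiplied by a cutoff in $C_c^\infty(S)$ that equals $1$ near the projection of the microsupport. Then $\phi_j\to0$ weakly in $H^s$. Writing $P_1B=[P_1,B]+BP_1$, we find
\[
\|\phi_j\|_s^2\to\int b^2|\xi|^{2s-1}d\mu,\qquad\|P\phi_j\|_{s-1}^2\to\int(\cH b)^2|\xi|^{2s-1}d\mu .
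\]
Both integrands are homogeneous of degree zero. So \eqref{nec} becomes
\[
\int_\R\chi_0(t)^2|\xi(t)|^{2s-1}dt\le C_2^2\int_\R\chi_0'(t)^2|\xi(t)|^{2s-1}dt .
\]
The weight is bounded, since $s<1/2$ and $\inf|\xi|>0$. The inequality therefore extends to $\chi_0=e^{-\eta|t|}$, for which it gives $1\le C_2^2\eta^2$. This is false for small $\eta$.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t2}}\quad
Let $y\in\V$. Then $\sym DW=-w\Pi\in H^2$. Each second derivative of $W$ is a combination of first derivatives of $\sym DW$ and terms of lower order, so $W\in H^3$. Hence $y\in X^3$. Apply Proposition \ref{p32} with $r=3$ and $U=0$.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t3}}\quad
(i) The defocusing embeddings form an open set by Lemma \ref{l21}. On this set $u\mapsto\dim\N_u$ takes nonnegative integer values, and it is upper semicontinuous by Proposition \ref{p33}. In any nonempty open subset it is therefore constant near each point where it is smallest. This gives density, and also the regularity of surfaces with $\N=0$. The regular set is open by its definition.

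(ii) We use induction on $m\ge1$. Suppose that $u_\e=\id+\e y+\dots+\e^mz_m$ satisfies
\[
\Phi(u_\e)=g+\e^{m+1}B+O(\e^{m+2}).
\]
The left side is a polynomial in $\e$, so we may differentiate:
\[
\Phi'(u_\e)\partial_\e u_\e=(m+1)\e^mB+O(\e^{m+1})\quad\text{in }C^\infty(\oS).
\]
Let $\sigma\in\N$. Since $S$ is regular, Proposition \ref{p33} gives nonzero $\e_j\to0$ and $\sigma_j\in\N_{u_{\e_j}}$ with $\sigma_j\to\sigma$. The functional $\sigma_j$ annihilates the left side at $\e=\e_j$. Dividing by $\e_j^m$ and passing to the limit, we get $(\sigma,B)=0$. By Theorem \ref{t1}, there is a smooth $z_{m+1}$ with $2\cL z_{m+1}=-B$. Then $\Phi(u_\e+\e^{m+1}z_{m+1})=g+O(\e^{m+2})$.

(iii) Since $\Phi(\id+\e y)=g+\e^2\Phi(y)$, the first claim is Proposition \ref{p34} with $U=-\e^2\Phi(y)$. The second is the same proposition with $\e=0$.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t4}(ii)}\quad
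We use the ansatz of \cite{LMP2,HLP}. The functional $I$ is continuous on $\V$. By Theorem \ref{t2} and a diagonal argument, we may assume that $y$ is smooth.

Let $\e=h^{\beta/2-1}$, and fix $m$ with $\e^m=o(h)$. Let $y_\e$ be the map given by Theorem \ref{t3}(ii), and let $\n_\e$ be its unit normal. Its second fundamental form is $\Pi+\e B+O(\e^2)$, where $B=-\ip{D^2y}{\n}$. Choose a smooth field $d:\oS\to\R^3$ with
\[
\mathcal Q_3\big(B+\sym(d\otimes\n)\big)=\mathcal Q_2(x,B).
\]
This is possible because the minimizer is linear in $B$ and smooth in $x$. Define
\[
u_h(x+t\n)=y_\e(x)+t\n_\e(x)+\tfrac12t^2\e\,d(x).
\]
Then $u_h\rightsquigarrow y$. For tangent vectors $e$,
\[
\nabla u_h\,(\mathrm{Id}+t\Pi)e=\partial_ey_\e+t\partial_e\n_\e+O(\e h^2),\qquad\nabla u_h\,\n=\n_\e+t\e d .
\]
Since $\Phi(y_\e)=g+O(\e^{m+1})=g+o(\e h)$, we obtain, uniformly on $S_h$,
\[
\nabla^Tu_h\nabla u_h=\mathrm{Id}+2t\e\big(B+\sym(d\otimes\n)\big)+o(\e h).
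\]
Frame indifference and Taylor's formula give
\[
\mathcal W(\nabla u_h)=\tfrac12t^2\e^2\mathcal Q_2(x,B)+o(\e^2h^2).
\]
Integrating over $S_h$ and using $\e^2h^2=h^\beta$, we find $h^{-\beta}E_h(u_h)\to I(y)$.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t5}}\quad
Let $\sigma\in\N$. Write $M$ locally as a graph $x_3=f(x_1,x_2)$ over a disc, and let $\sigma^{ij}$ be the components of $\sigma$ multiplied by the area density. The equations for $\sigma$ become $\partial_i\sigma^{ij}=0$ and $\sigma^{ij}f_{ij}=0$. So $(\sigma^{ij})=\cof\nabla^2\phi$ for a distribution $\phi$, unique up to an affine function, with
\begin{equation}\label{airy}
f_{22}\phi_{11}-2f_{12}\phi_{12}+f_{11}\phi_{22}=0 .
\end{equation}
The principal symbol of \eqref{airy} is a nonvanishing multiple of $p$. Since $\Delta\phi=\sigma^{11}+\sigma^{22}$, the distributions $\sigma$ and $\phi$ have the same wave front set. The same holds for analytic wave front sets when $M$ is analytic.

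We also note that $\sigma$ cannot have an isolated point of support $x_0$ with $\Pi(x_0)\ne0$. Otherwise we could take $\phi$ to be a finite sum of derivatives of $\delta_{x_0}$. The terms of highest order in \eqref{airy} would then give $p(x_0,\xi)q(\xi)\equiv0$ for a nonzero polynomial $q$, which is impossible.

(a) We first show that no ray is trapped. Otherwise $\psi$ attains a minimum on the compact set of unit covectors of trapped rays, say at $(x,\xi)$. There
\[
0=\cH\psi=2\cof\Pi(\xi,D\psi).
\]
If $\kappa(x)<0$, this makes $D\psi$ parallel to the null covector $\xi$, contrary to $p(x,D\psi)\ne0$. So $\psi(x)=c$. Since $\psi\le c$ on all rays over $\oS$, the ray through $(x,\xi)$ stays over the parabolic curve. By \eqref{parab} it stays over $x$, and $D\kappa=kD\psi$ is parallel to $\xi$. This is the same contradiction.

Thus $S$ is defocusing. By propagation of singularities \cite[Theorem 26.1.1]{Hor}, the wave front set of $\sigma$ is a union of trapped rays, so $\sigma$ is smooth. Suppose that $\supp\sigma$ meets $\{\kappa<0\}$, and take a point of $\supp\sigma$ where $\psi$ is smallest. Near this point we may take $\phi=0$ on one side of a non-characteristic curve, and \eqref{airy} is strictly hyperbolic. So $\phi=0$ near the point, a contradiction. If $\supp\sigma$ meets $\{\kappa>0\}$, use a maximum of $\psi$ and unique continuation for elliptic equations. Hence $\sigma$ is supported on the curve $\psi=c$. Being smooth, it vanishes.

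It remains to check the examples. On the annuli of \cite{CY1,CY2}, take for $\psi$ the parameter of the foliation. If $\kappa>0$ and $\partial S\ne\emptyset$, take any $\psi$ without critical points on $\oS$, and $c<\min\psi$. If $\kappa<0$ and $S$ is simply connected, then $\Pi$ is a Lorentzian metric on an open disc containing $\oS$. Every such metric is stably causal \cite[Chapter 3]{BEE}, and so admits a smooth function $\psi$ with timelike gradient \cite{BS}. As $\cof\Pi=\kappa\Pi^{-1}$, we have $p(x,D\psi)\ne0$. Take $c>\max\psi$.

(b) The rays over cusps satisfy \eqref{def} by \eqref{parab}. The analytic wave front set of a solution of \eqref{airy} lies in $\Sigma$ and propagates along every ray on which $\cH$ is not radial \cite{Han}. The remaining rays over $\oS$ lie over cusps and are trapped. Hence $\sigma$ is analytic outside a finite set of cusps. It vanishes on the nonempty open set $M\setminus\oS$, and $M$ is connected. So $\sigma$ is supported in that finite set, and therefore $\sigma=0$.

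(c) Let $(\kappa,D\kappa)(x_0)\ne0$. A ray can stay over $x_0$ only if $x_0$ is a cusp, so the set $\{x_0\}$ is defocusing. By Lemma \ref{l21}, so are the closed discs $\overline{B_\eta}$ about $x_0$ for small $\eta$. The spaces $\N(B_\eta)$ are finite-dimensional and shrink as $\eta$ decreases. Their intersection consists of self-stresses supported at $x_0$, and hence is zero. So $\N(B_\eta)=0$ for small $\eta$. Both properties pass to every $S\subset B_\eta$.\hfill$\Box$

\end{document}
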